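# Stability of First Come, First Matched on infinite compatibility graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the general stochastic matching model under First Come, First Matched (FCFM) when the compatibility graph may be infinite. The arrival rates are invariant under a unimodular group with finitely many orbits. We prove that an invariant stationary regime exists if and only if the rates can be split into positive invariant rates on the edges and the graph is non-bipartite or transient. For finite graphs this is the stability theorem of Moyal, Bušić and Mairesse. On $\mathbb Z^d$ with equal rates, FCFM is stable exactly when $d\ge3$, and it then has an infinite-volume product form. On $\mathbb Z^2$, a policy that delays matches keeps the mean queues bounded, although FCFM does not.

## 1 Introduction

In the general stochastic matching model of Mairesse and Moyal [18], items arrive one at a time, each with a class that is a node of a graph $G$. Two items of adjacent classes may be matched, and they then leave. Under FCFM, an arriving item takes the oldest compatible item present. This policy was first analysed for paired arrivals on bipartite graphs [8, 2, 1]. For single arrivals on a finite graph, Moyal, Bušić and Mairesse [22] proved that it is stable exactly under a strict Hall condition, and obtained a product form. That condition can never hold on a bipartite graph.

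The theory has since been extended to multigraphs [5] and related to order-independent queues [9] and to polytopes [10]. The stabilizable rates are now also known for hypergraphs [20, 25]. All these works have finitely many classes. When a class is a location, however, one wants to know whether queues stay bounded in a system of unlimited size. The closest result is due to Manjrekar [19]. He treats FCFM for two colours of points in space, proves a product form and an FKG inequality on compact domains, and constructs a stationary regime on $\mathbb R^d$. His items renege at a positive rate, which bounds the queues from the outset. We know of no stability criterion for an infinite graph without reneging.

In this paper we give such a criterion, for a family that contains all finite graphs, periodic lattices and Cayley graphs. It shows that bipartiteness is an obstruction only when the simple random walk on $G$ is recurrent. For example, let items arrive at unit rate at each site of $\mathbb Z^d$ and be matched with nearest neighbours. The two sublattices receive items at exactly the same rate, so the system is critical in every dimension. It is nevertheless stable for $d\ge 3$.

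The proof adds a small reneging rate and rewrites the product form as the law of a random surface, whose heights encode the ages of the oldest items. Stability then amounts to localization of the surface as the reneging rate vanishes, a type of question that goes back to [7]. Here the interaction is a one-sided hard constraint with no curvature, so the localization theorems of Magazinov and Peled [17] and Dario [12] do not apply. We keep their strategy of reducing to a random electrical network, by way of the Helffer–Sjöstrand method [14]. The conductances come from the Hessian term of Bochner's formula, a term also exploited in [4]. Large gradients are controlled by log-concavity, without reflection positivity. The instability proof is of Mermin–Wagner type; see [21] for hard constraints.

Section 2 defines the model. Section 3 states and proves the criterion, Theorem 1, and describes the equilibrium. Section 4 treats delayed matching on $\mathbb Z^2$.

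## 2 The model

### 2.1 General notation

Let $G=(V,\mathcal E)$ be a connected, locally finite, simple graph with at least one edge. We write $N(x)$ and $N(A)$ for sets of neighbours, and $N[x]=N(x)\cup\{x\}$.

Fix a closed unimodular group $\Gamma$ of automorphisms with finitely many orbits. "Invariant" means invariant under $\Gamma$. The degrees are bounded by some $\Delta$. Unimodularity gives the *mass transport principle* [16, §8.2]: there is an average $\langle\cdot\rangle$ of invariant functions of $x$, with positive weights on the orbits, such that

$$\Big\langle \sum_{z\in N[x]}F(x,z)\Big\rangle=\Big\langle \sum_{z\in N[x]}F(z,x)\Big\rangle \tag{1}$$

for every invariant $F$. Examples are finite graphs with the trivial group, periodic lattices with their translations, and Cayley graphs.

Fix a vertex $o$. For $0<\varepsilon\le1$ and finitely supported $\varphi$, put

$$\mathcal D_\varepsilon(\varphi)=\sum_{xz\in\mathcal E}(\varphi_x-\varphi_z)^2+\varepsilon\sum_x\varphi_x^2,\qquad g(\varepsilon)=\sup\{\varphi_o^2:\mathcal D_\varepsilon(\varphi)\le1\}.$$

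Then $g(\varepsilon)\le1/\varepsilon$, and $g(\varepsilon)\to\infty$ as $\varepsilon\to0$ if and only if $G$ is recurrent. Finite graphs are recurrent. The order of $g(\varepsilon)$ is $\varepsilon^{-1/2}$ on $\mathbb Z$ and $\log(1/\varepsilon)$ on $\mathbb Z^2$.

Positive constants $c,C$ may change from line to line. They depend on the graph, the group and the rates, but never on $\varepsilon$ or on time.

### 2.2 Formal definition of the model

Let $\mu:V\to(0,\infty)$ be invariant. Items of class $x$ arrive according to independent Poisson processes of rates $\mu_x$. An arriving item of class $x$ leaves with the oldest waiting item whose class is in $N(x)$. If there is none, it waits. We write $Q_x(t)$ for the number of waiting items of class $x$.

As a tool, we also use the model with *reneging rate* $\varepsilon$, in which each waiting item leaves by itself at rate $\varepsilon$. Unless stated otherwise, there is no reneging.

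### 2.3 Markov representation

A state is a totally ordered set of items, finitely many of each class, no two of which are compatible. Its restriction to a finite set of classes is a finite word. We use the topology generated by these restrictions, so a family of laws is tight as soon as each $Q_x$ is tight.

An arrival at $x$ only reads and changes the queues in $N[x]$. Consider chains of $k$ arrivals, going backwards in $[0,t]$ from a finite set $F$, with successive classes at distance at most two. Their expected number is at most $|F|(Ct)^k/k!$. Hence the evolution on $F$ during $[0,t]$ depends only on the data in an a.s. finite set, which is determined by the arrivals. This constructs the process and has two consequences.

* The process is Feller. Thus weak limit points, as $t\to\infty$, of its time-averaged laws are stationary.
* Suppose that stationary laws on induced subgraphs exhausting $G$, with reneging rates tending to $\varepsilon$, converge weakly. Then the limit is stationary on $G$ with reneging rate $\varepsilon$.

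### 2.4 Stability of the matching model

We call the model *stable* if it has an invariant stationary law. Define

$$\mathrm{Pool}(G)=\Big\{\mu:\ \text{there is an invariant }\lambda:\mathcal E\to(0,\infty)\text{ with }\sum_{e\ni x}\lambda_e=\mu_x\text{ for all }x\Big\}.$$

For a finite graph, stability is positive recurrence. If the graph is also non-bipartite, $\mu\in\mathrm{Pool}(G)$ is equivalent to the condition Ncond of [18, 22], namely $\mu(I)<\mu(N(I))$ for all nonempty independent sets $I$; see [10].

## 3 The stability region

**Theorem 1.** *The following are equivalent.*

1. *The FCFM model is stable.*
2. *Starting from the empty state, $\sup_t\mathbb E Q_x(t)<\infty$ for every $x$.*
3. *$\mu\in\mathrm{Pool}(G)$, and $G$ is non-bipartite or transient.*

**Example.** Constant rates on a regular graph belong to $\mathrm{Pool}(G)$. With such rates, the triangular lattice, the 3-regular tree and $\mathbb Z^d$ for $d\ge3$ are stable. The hexagonal lattice, $\mathbb Z$ and $\mathbb Z^2$ are not.

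Hall's condition on finite sets does not suffice. It holds on the 3-regular tree with rates $1$ and $3/2$ on the two sides, but these rates are not in $\mathrm{Pool}(G)$.

### 3.1 Coupling and the non-bipartite case

The first lemma is a mass transport version of the sub-additivity of FCFM [1, 23].

**Lemma 1.** *Let $X$ be a stationary system with reneging rate $\varepsilon\ge0$, invariant law, and $m=\langle\mathbb E|X_x|\rangle<\infty$, where $X_x$ is its set of items of class $x$. Let $Q$ be the queue lengths of a system without reneging, started either empty or from an invariant stationary law.*

*(i) If it starts empty, then $\langle\mathbb EQ_x(t)\rangle\le(2+\varepsilon t)m$.*

*(ii) If $\varepsilon>0$ and $t=4/\varepsilon$, the systems can be coupled so that*
$$\frac1t\int_0^t\big\langle\mathbb E\min(|X_x(s)|,Q_x(s))\big\rangle\,ds\ge \frac m4 .$$

*Proof.* Call the second system $X'$. Use the same arrivals and independent initial states. The initial items of $X$ are regarded as distinct from, and older than, those of $X'$. Let $D_x=|X_x\triangle X'_x|$ and $I(t)=\langle\mathbb E|X_x(t)\cap X'_x(t)|\rangle$.

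An arrival at $z$ does not increase $\sum_{x\in N[z]}D_x$. Indeed, if the two systems act differently, the oldest item taken by either of them is absent from the other. Its removal lowers the sum by one, and the action of the other system raises it by at most one. By (1), arrivals make a nonpositive contribution to $\langle\mathbb E(D_x(t)-D_x(0))\rangle$.

A reneging item changes $D_x$ by $+1$ if it belongs to $X'$, and by $-1$ otherwise. Since $D_x=|X_x|+Q_x-2|X_x\cap X'_x|$, we get

$$\big\langle\mathbb E(Q_x(t)-Q_x(0))\big\rangle-2I(t)\le\varepsilon\int_0^t(2I(s)-m)\,ds .$$

The increment of $Q_x$ is integrable, being bounded by the number of arrivals in $N[x]$. Its mean is nonnegative for the empty start and zero for a stationary start. Both claims now follow from $I\le m$. ∎

**Lemma 2.** *If the model is stable, then $\mu\in\mathrm{Pool}(G)$.*

*Proof.* In an invariant stationary regime, let $\lambda_e$ be the mean number of matches along $e$ per unit time. The increments of $Q_x$ have mean zero, so $\sum_{e\ni x}\lambda_e=\mu_x$.

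Let $e=xz$. For some $k$, with positive probability, $N[x]\cup N[z]$ holds at most $k$ items at time $0$. Suppose that during $[0,1]$ the only arrivals within distance two of $e$ are $k+1$ items of class $x$, followed by $2k+1$ items of class $z$. The first group leaves an item waiting at $x$. The second group empties $N(z)$, and so takes that item. Hence $\lambda_e>0$. ∎

**Lemma 3.** *If $G$ is non-bipartite and $\mu\in\mathrm{Pool}(G)$, there is an invariant stationary law with finite mean queues.*

*Proof.* Start empty. Let $a_x$ be the age of the oldest item at $x$, or $0$ if there is none, and let $M_x=\max_{z\in N(x)}a_z$. The sum of the ages at $x$ grows at rate $Q_x$. An arrival at $x$ removes age $M_x$ from the system. Sums of ages are nonnegative, so (1) gives

$$\int_0^t\langle\mu_x\mathbb EM_x(s)\rangle\,ds\le\int_0^t\langle\mathbb EQ_x(s)\rangle\,ds. \tag{2}$$

Again by (1),
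$$\langle\mu_x\mathbb E(M_x-a_x)\rangle=\Big\langle\sum_{z\in N(x)}\lambda_{xz}\mathbb E(M_x-a_z)\Big\rangle,$$
and every term on the right is nonnegative.

Each vertex $x_0$ lies on an odd closed walk $x_0,\dots,x_{2k},x_0$. If $a_{x_0}>0$, then $a_{x_{2k}}=0$. Therefore

$$a_{x_0}\le\sum_{\ell=1}^k(M_{x_{2\ell-1}}-a_{x_{2\ell}}).$$

As there are finitely many orbits, $\langle\mu_x\mathbb EM_x\rangle\ge(1+2\eta)\langle\mu_x\mathbb Ea_x\rangle$ for a constant $\eta>0$.

On the other hand, $Q_x(s)$ is at most the number of arrivals at $x$ during $[s-a_x,s]$. A rate $\mu_x$ Poisson process minus the linear function of slope $(1+\eta)\mu_x$ has an integrable supremum. So $\mathbb EQ_x\le(1+\eta)\mu_x\mathbb Ea_x+C$.

Inserting both bounds in (2) shows that the time averages of $\langle\mu_x\mathbb Ea_x\rangle$ are bounded, hence also those of $\langle\mathbb EQ_x\rangle$. Any limit point of the time-averaged laws has the required properties. ∎

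### 3.2 An auxiliary random field

In Sections 3.2–3.4, $G$ is bipartite, with sides $V_0\ni o$ and $V_1$. We replace $\Gamma$ by the subgroup preserving both sides, which is again unimodular with finitely many orbits.

For $0<\varepsilon\le1$, define

$$U_x(y)=-\mu_xy\quad(y\le0),\qquad U_x(y)=\varepsilon y-\mu_x\frac{1-e^{-\varepsilon y}}{\varepsilon}\quad(y>0).$$

This function is convex, and $-\mu_x\le U_x'\le1$. For $y\in\mathbb R^V$, the *gap* of the edge $e=xz$ is $\tau_e=-y_x-y_z$. We consider the weight

$$\prod_xe^{-U_x(y_x)}\prod_e\mathbf 1\{\tau_e\ge0\}. \tag{3}$$

A field $Y$ with nonnegative gaps *generates* a state as follows. If $Y_x\le0$, the queue at $x$ is empty. Otherwise it holds one item of age $Y_x$, and further items whose ages form a Poisson process of intensity $\mu_xe^{-\varepsilon a}da$ on $(0,Y_x)$. These Poisson processes are independent, and the items are ordered by age.

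The next lemma restates the product form of [22], in its version with reneging (see [9, 19]).

**Lemma 4.** *On a finite graph, a field with density proportional to (3) generates a stationary state for reneging rate $\varepsilon$.*

*Proof.* For a word $w=w_1\dots w_q$, put $r(w)=\mu(N(\{w_1,\dots,w_q\}))+\varepsilon q$. We compute the joint density of the classes $w$ and the ages $a_1>\dots>a_q>a_{q+1}=0$.

A class $x$ that is present contributes $\mu_x^{-1}\prod\mu_xe^{-\varepsilon a}$, the product running over its items. An absent class contributes $\mu_x^{-1}e^{-\mu_xM_x}$ after integrating over $y_x$, where $M_x$ is the largest age in $N(x)$, or $0$. The joint density is thus proportional to
$$\prod_\ell\mu_{w_\ell}\exp\big(-(a_\ell-a_{\ell+1})\,r(w_1\dots w_\ell)\big).$$
Hence $w$ has law $\pi(w)\propto\prod_\ell\mu_{w_\ell}/r(w_1\dots w_\ell)$.

We check the balance equations. The item in position $p$ leaves at rate $r(w_1\dots w_p)-r(w_1\dots w_{p-1})$. For $q\ge1$ we have $\pi(w)r(w)=\pi(w_1\dots w_{q-1})\mu_{w_q}$. So the flow out of $w$ by departures equals the flow into $w$ by an item joining the queue.

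Now let $x$ be compatible with no letter of $w$, and set
$$T_p=\prod_{\ell=p}^q\frac{r(w_1\dots w_\ell)}{r(w_1\dots w_\ell x)},\qquad T_0=0,\quad T_{q+1}=1.$$
The flow into $w$ by the departure of an $x$ placed after position $p$ is $\pi(w)\mu_x(T_{p+1}-T_p)$. The sum over $0\le p\le q$ is $\pi(w)\mu_x$, which is the flow out of $w$ by an $x$ joining the queue. ∎

Under (3), given the other coordinates, $Y_x$ has density proportional to $e^{-U_x}$ on $(-\infty,b_x]$, where $b_x=-\max_{z\in N(x)}Y_z$. Since

$$\frac{e^{-U_x(s)}}{\int_{-\infty}^se^{-U_x}}=\mu_xe^{-\varepsilon s^+}, \tag{4}$$

this conditional density is at most $\mu_x$. On $\{b_x\ge-s\}$, the conditional probability of $Y_x\le-2s$ is at most $e^{-\mu_xs}$. So for $s>0$,

$$\mathbb P(|Y_x|\ge2s)\le e^{-\mu_xs}+\sum_{z\in N[x]}\mathbb P(Y_z>s). \tag{5}$$

The generated queue lengths, denoted $Q^\varepsilon_x$, satisfy

$$\mathbb E[Q_x^\varepsilon\mid Y]=\frac{U_x'(Y_x)+\mu_x}{\varepsilon}\in\big[c\min(Y_x^+,1/\varepsilon),\ 1+\mu_x\min(Y_x^+,1/\varepsilon)\big]. \tag{6}$$

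For finite $B\subset V_1$, the subgraph induced by $V_0\cup B$ has finite components. Let $P^B$ be the product over these components of the laws (3). On a finite set $A$ with $N(B)\subset A\subset V_0$, its marginal has density proportional to $e^{-H_B}$, where

$$H_B(y)=\sum_{i\in A}U_i(y_i)+\sum_{j\in B}\Phi_j\big(\max_{i\in N(j)}y_i\big),\qquad\Phi_j(s)=-\log\int_{-\infty}^{-s}e^{-U_j}.$$

By (4), $\Phi_j'$ takes values in $[0,\mu_j]$ and is $\mu_j\varepsilon$-Lipschitz.

Choose finite sets $A_n\uparrow V_0$. Put $\Lambda_n=A_n\cup N(A_n)$, and let $\mathcal F_n$ be generated by the coordinates outside $\Lambda_n$.

**Proposition 1.** *As $B\uparrow V_1$, the laws $P^B$ converge to an invariant law $P_\varepsilon$. Its finite-dimensional marginals are log-concave with exponential tails, and its conditional laws on finite sets are given by (3). It generates a stationary state for reneging rate $\varepsilon$. Moreover,*

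$$\operatorname{Var}Y_o=\lim_n\mathbb E\operatorname{Var}(Y_o\mid\mathcal F_n). \tag{7}$$

*Proof.* Each $Y_x$ is stochastically dominated by the law with density proportional to $e^{-U_x}$ on $\mathbb R$. With (5), this gives exponential tails uniformly in $B$, for fixed $\varepsilon$.

Since each $\Phi_j$ is nondecreasing, $H_B(y\vee y')+H_B(y\wedge y')\le H_B(y)+H_B(y')$. By the FKG inequality [15], multiplying $e^{-H_B}$ by a nonincreasing function lowers the law stochastically. Enlarging $B$ has this effect. So the marginals on $V_0$ decrease and converge, and the limit does not depend on the exhaustion.

The coordinates in $V_1$ are conditionally independent given those in $V_0$, with laws that depend continuously on their neighbours. Thus $P^B$ converges, and the limit is invariant. Log-concavity passes to weak limits [6]. The conditional laws pass to the limit because they are continuous in the boundary values. The law of the generated word on a finite set is continuous in $Y$ away from ties and zeros, which have probability zero. Stationarity follows from Lemma 4 and Section 2.3.

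Let $B_n=\{j\in V_1:N(j)\subset A_n\}$. Given $\mathcal F_n$, the density on $A_n$ is $e^{-H_{B_n}}$ times a nonincreasing function. Hence $\mathbb E[Y_o\mid\mathcal F_n]$ is at most the mean of $Y_o$ under $P^{B_n}$, which tends to $\mathbb EY_o$. The $L^2$ limit of this reverse martingale is therefore at most $\mathbb EY_o$. It also has mean $\mathbb EY_o$, so it is constant. This proves (7). ∎

From now on $Y$ has law $P_\varepsilon$, and $m_\varepsilon=\langle\mathbb EQ_x^\varepsilon\rangle$. We use Borell's lemma [6]: if a real log-concave variable satisfies $\mathbb P(|Y|\ge a)\le1/4$, then $\mathbb P(|Y|\ge ta)\le Ce^{-ct}$ with universal constants.

**Lemma 5.** *There is $C_1$ such that, with $s_\varepsilon=C_1(1+m_\varepsilon)$, either $s_\varepsilon\ge1/\varepsilon$, or $\mathbb P(|Y_x|\ge2s_\varepsilon)<1/4$ for all $x$. In both cases $\mathbb E(Q_x^\varepsilon)^2\le C(1+m_\varepsilon)^2$.*

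*Proof.* If $s_\varepsilon<1/\varepsilon$, then (6) and Markov's inequality give $\mathbb P(Y_z>s_\varepsilon)\le C/C_1$. Apply (5) with $C_1$ large.

Given $Y$, the variable $Q^\varepsilon_x$ is dominated by one plus a Poisson variable of mean $\mu_x\min(Y_x^+,1/\varepsilon)$. This gives the moment bound, directly in the first case and by Borell's lemma in the second. ∎

### 3.3 Recurrent graphs

**Proposition 2.** *Let $G$ be bipartite and recurrent. Then the model is not stable. Starting from the empty state, for all large $t$,*

$$\frac1t\int_0^t\Big\langle\mathbb P\Big(Q_x(s)\ge c\sqrt{g(1/t)}\Big)\Big\rangle\,ds\ge c. \tag{8}$$

So the queues reach order at least $t^{1/4}$ on $\mathbb Z$, and at least $\sqrt{\log t}$ on $\mathbb Z^2$. We do not prove matching upper bounds.

*Proof.* Let $\varphi$ be finitely supported. Take $A$ large enough to contain its support in $V_0$, and view $\varphi$ as a vector of $\mathbb R^A$. We claim that under $P^B$,

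$$\mathbb E\big[H_B(Y+\varphi)+H_B(Y-\varphi)-2H_B(Y)\big]\le C_2\mathcal D_\varepsilon(\varphi). \tag{9}$$

The function $U_i(y)-\varepsilon y^+$ has a $\mu_i\varepsilon$-Lipschitz derivative. The second difference of $y^+$ is at most $|\varphi_i|\mathbf 1\{|Y_i|<|\varphi_i|\}$. Since the density of $Y_i$ is at most $\mu_i$, the term $U_i$ contributes at most $C\varepsilon\varphi_i^2$.

For $j\in B$, let $M_+$, $M_-$ and $M$ be the maxima over $N(j)$ of $Y+\varphi$, $Y-\varphi$ and $Y$. Let $\omega_j$ be the oscillation of $\varphi$ on $N(j)$. Then $0\le M_++M_--2M\le\omega_j$. This quantity vanishes unless two neighbours of $j$ have values within $\omega_j$ of each other. By the bound on conditional densities, that event has probability at most $C\omega_j$. Also,

$$\Phi_j(M_+)+\Phi_j(M_-)-2\Phi_j(M)\le\mu_j(M_++M_--2M)+\mu_j\varepsilon\max_{N(j)}\varphi^2 .$$

Taking expectations and summing proves (9).

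The left side of (9) is the sum of the relative entropies of the law of $Y$ with respect to those of $Y-\varphi$ and $Y+\varphi$. Choose $\varphi$ with $\mathcal D_\varepsilon(\varphi)\le1/(2C_2)$ and $\varphi_o\ge c\sqrt{g(\varepsilon)}$. By Pinsker's inequality, $Y_o$ and $Y_o+\varphi_o$ are within $1/2$ in total variation.

The events $\{|Y_o|<\varphi_o/2\}$ and $\{|Y_o+\varphi_o|<\varphi_o/2\}$ are disjoint, so $\mathbb P(|Y_o|\ge\varphi_o/2)\ge1/4$. This bound passes to $P_\varepsilon$. Since $\sqrt{g(\varepsilon)}\le1/\varepsilon$, either alternative of Lemma 5 gives

$$1+m_\varepsilon\ge c\sqrt{g(\varepsilon)} .$$

In particular $m_\varepsilon\to\infty$.

Now apply Lemma 1(ii) with $\varepsilon=4/t$. We have
$$\min(Q^\varepsilon_x,Q_x)\le m_\varepsilon/8+Q^\varepsilon_x\mathbf 1\{Q_x>m_\varepsilon/8\}.$$
By the Cauchy–Schwarz inequality and Lemma 5, for large $t$,

$$\frac1t\int_0^t\langle\mathbb P(Q_x(s)>m_\varepsilon/8)\rangle\,ds\ge\frac{m_\varepsilon^2}{64\langle\mathbb E(Q_x^\varepsilon)^2\rangle}\ge c.$$

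For the empty start this gives (8), because $g(4/t)\ge g(1/t)/4$. For an invariant stationary start, the left side would tend to $0$ as $t\to\infty$. So no invariant stationary law exists. ∎

### 3.4 Transient graphs

**Proposition 3.** *If $G$ is bipartite and transient and $\mu\in\mathrm{Pool}(G)$, then $\sup_{0<\varepsilon\le1}m_\varepsilon<\infty$.*

We work under these assumptions and prove four lemmas first. The first two control the gaps.

**Lemma 6.** *We have $\mathbb E\tau_e\le C$ for every edge, and $\langle\mathbf 1_{V_0}(x)\mathbb EQ_x^\varepsilon\rangle=\langle\mathbf 1_{V_1}(x)\mathbb EQ_x^\varepsilon\rangle$.*

*Proof.* For adjacent $x,z$, let $q_{xz}$ be the conditional density of $(Y_x,Y_z)$ given the other coordinates, as given by (3). For $k=0,1$, set

$$J^k_{xz}=\mathbb E\int s^kq_{xz}(s,-s)\,ds .$$

The substitution $s\to-s$ shows that $J^0_{xz}=J^0_{zx}$ and $J^1_{xz}=-J^1_{zx}$.

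Let $p_x=\mu_xe^{-\varepsilon b_x^+}$ be the conditional density of $Y_x$ at its endpoint $b_x$. Conditioning first on $Y_z$ gives $J^k_{xz}=\mathbb E[b_x^kp_x\mathbf 1\{b_x=-Y_z\}]$, which is finite. Integration by parts on $(-\infty,b_x]$ now yields

$$\mathbb EU_x'(Y_x)=-\sum_{z\in N(x)}J^0_{xz},\qquad\mathbb E[Y_xU_x'(Y_x)]=1-\sum_{z\in N(x)}J^1_{xz}.$$

By (1) and antisymmetry, $\langle\mathbb E[Y_xU'_x(Y_x)]\rangle=1$. Since $yU_x'(y)\ge-\mu_xy$, another use of (1) gives

$$\Big\langle\sum_{z\in N(x)}\lambda_{xz}\mathbb E\tau_{xz}\Big\rangle=-2\langle\mu_x\mathbb EY_x\rangle\le2 .$$

This proves the first claim.

By (6), $\varepsilon\mathbb EQ^\varepsilon_x=\sum_{z\in N(x)}(\lambda_{xz}-J^0_{xz})$. The summand is symmetric. The second claim is (1) applied to $\mathbf 1_{V_0}(x)(\lambda_{xz}-J^0_{xz})$, set to $0$ when $z=x$. ∎

**Lemma 7.** *There is a constant $r>0$ such that, for every finite $S\subset\mathcal E$ and every $s\ge0$,*
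$$\mathbb P(\tau_e\ge s\text{ for all }e\in S)\le e^{-rs|S|}.$$

*Proof.* Let $e=xz$ and $v=\mathbf 1_x-\mathbf 1_{N(x)\setminus\{z\}}$. Moving the field in the direction $v$ decreases $\tau_e$ at unit speed and decreases no other gap. So, on a line parallel to $v$, the conditional law of $\tau_e$ is carried by an interval with left endpoint $0$. Its log-density there is $C$-Lipschitz.

By Lemma 6, there is a constant $M$ with $\mathbb P(\tau_e\le M)\ge1/2$. The change of variable $t\mapsto tu/M$ gives, for $0<u\le M$,

$$\mathbb P(\tau_e<u)\ge\frac uMe^{-CM}\,\mathbb P(\tau_e\le M)\ge ru .$$

If $e'\ne e$, then $e$ has an endpoint outside $e'$. The bound on conditional densities, used twice, gives $\mathbb P(\tau_e<u,\ \tau_{e'}<u)\le Cu^2$.

Let $F(s)$ be the probability in the statement. Inclusion–exclusion gives $F(u)\le1-r|S|u+C|S|^2u^2$. The function $F$ is log-concave because $P_\varepsilon$ is, and $F(0)=1$. Hence $F(s)\le F(u)^{s/u}$ for $0<u<s$. Let $u\to0$. ∎

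We next compare the variance with an effective resistance. Fix positive weights $w_e$ with $\sum_{e\in\mathcal E}w_e\le1$. Let $\psi(t)=\sqrt{1+t^2}-t$. This function is smooth, convex and decreasing. It satisfies $|\psi'|\le2$, $\psi''(t)=(1+t^2)^{-3/2}$, and $0<\psi\le1$ on $[0,\infty)$.

Write $\Lambda=\Lambda_n$, with $o\in\Lambda$, and condition on $\mathcal F_n$. Every edge leaving $\Lambda$ starts from a vertex $j\in V_1$. At each such $j$, keep only the outgoing edge whose outer endpoint has the largest value of $Y$. The constraints on the other outgoing edges are then redundant.

Let $\mathcal E_n$ consist of the kept edges and the edges inside $\Lambda$. Let $R_n(y)$ be the effective resistance from $o$ to $\Lambda^c$ in the network $\mathcal E_n$ with conductances

$$c_e=e^{-\kappa\tau_e^+}+w_e\psi''(\tau_e).$$

Equivalently, $R_n$ is the best constant in
$$\varphi_o^2\le R_n\sum_{e=xz\in\mathcal E_n}c_e(\varphi_x-\varphi_z)^2$$
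over functions $\varphi$ vanishing outside $\Lambda$.

**Lemma 8.** *For a suitable constant $\kappa$, we have $\operatorname{Var}(Y_o\mid\mathcal F_n)\le C\,\mathbb E[R_n(Y)\mid\mathcal F_n]$, with $C$ independent of $n$.*

*Proof.* For $0<\delta\le1$, let $U_x^\delta$ be a mollification of $U_x$ at scale $\delta$, and let $W(t)=e^{-t/\delta}$. On $\mathbb R^\Lambda$, consider the smooth convex function

$$H=\sum_{x\in\Lambda}U_x^\delta(y_x)+\sum_{e\in\mathcal E_n}\big(W(\tau_e)+w_e\psi(\tau_e)\big).$$

Let $\mathbb E_\delta$ refer to the probability density proportional to $e^{-H}$, and put $Lu=\sum_x(\partial_x^2u-\partial_xH\,\partial_xu)$.

The functions $Lu$ with $u\in C_c^\infty$ are dense among the centred square-integrable functions [11, Lemma 3]. Integration by parts therefore gives

$$\operatorname{Var}_\delta(y_o)=\sup_u\big\{2\mathbb E_\delta\partial_ou-\mathbb E_\delta(Lu)^2\big\}. \tag{10}$$

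Put $f_x=\partial_xu$ on $\Lambda$ and $f_x=0$ elsewhere. For $e=xz$, put $\gamma_e=f_x+f_z$. Bochner's formula, $\mathbb E_\delta(Lu)^2=\mathbb E_\delta[\|\nabla^2u\|_{HS}^2+\nabla^2H(\nabla u,\nabla u)]$, yields

$$\mathbb E_\delta(Lu)^2\ge\mathbb E_\delta\sum_{e\in\mathcal E_n}\Big(\frac{|\nabla\gamma_e|^2}{2\Delta}+\big(W''(\tau_e)+w_e\psi''(\tau_e)\big)\gamma_e^2\Big). \tag{11}$$

Fix $e\in\mathcal E_n$. If $e$ lies inside $\Lambda$, let $x$ be its endpoint in $V_0$. Otherwise let $x$ be its endpoint in $\Lambda$. Let $z$ be the other endpoint, and set
$$v=\mathbf 1_x-\mathbf 1_{(N(x)\cap\Lambda)\setminus\{z\}}.$$
Then $|v|^2\le\Delta$. Moving along $v$ decreases $\tau_e$ at unit speed and decreases no other gap in $\mathcal E_n$.

Parametrize a line parallel to $v$ by $t=\tau_e$. Write $\rho(t)$ and $\gamma(t)$ for the restrictions of $e^{-H}$ and $\gamma_e$ to it. Let $-\delta\le a\le t$, and move from $t$ to $a$. The terms of $H$ belonging to other edges do not increase, and $W(a)\le3$. The remaining terms have total slope at most a constant $K$. Hence

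$$\rho(t)\le Ce^{K(t-a)}\rho(a).$$

For $t\ge0$ and $a\in[-\delta,0]$, we have $\gamma(t)^2\le2\gamma(a)^2+2(1+t)\int_a^t\gamma'^2$. Multiply by $\rho(t)$ and average over $a$. Since $W''\ge1/\delta$ on $[-\delta,0]$, we obtain

$$\rho(t)\gamma(t)^2\le C(1+t)e^{Kt}\int_{\mathbb R}(\gamma'^2+W''\gamma^2)\rho .$$

Take $\kappa=K+1$, multiply by $e^{-\kappa t}$ and integrate over $t\ge0$. For $t<0$, use $W''\ge1$. Integrating over all lines gives

$$\mathbb E_\delta\big[e^{-\kappa\tau_e^+}\gamma_e^2\big]\le C\,\mathbb E_\delta\big[|\nabla\gamma_e|^2+W''(\tau_e)\gamma_e^2\big].$$

Changing the sign of $f$ on $V_1$ turns each $\gamma_e$ into a difference across $e$. So (11) implies

$$\mathbb E_\delta(Lu)^2\ge c\,\mathbb E_\delta\sum_{e\in\mathcal E_n}c_e\gamma_e^2\ge c\,\mathbb E_\delta[f_o^2/R_n].$$

As $2f_o-cf_o^2/R_n\le R_n/c$, formula (10) gives $\operatorname{Var}_\delta(y_o)\le C\,\mathbb E_\delta R_n$, uniformly in $\delta$.

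Let $\delta\to0$. The term $w_e\psi''$ in the conductances makes $R_n$ polynomially bounded in $y$. Also $e^{-H}$ is at most a multiple of $e^{-\sum U_x}$, which has exponential tails. By dominated convergence, the inequality holds for the conditional law of $Y$ reweighted by $\exp(-\sum w_e\psi(\tau_e))$. This factor lies in $[1/3,1]$ on the support. Removing it changes both sides by at most a constant factor. ∎

**Lemma 9.** *For all large $n$, $\mathbb ER_n(Y)\le C$.*

*Proof.* We use two known facts about transient quasi-transitive graphs.

* They have at least cubic growth, so every finite set $A$ has at least $c|A|^{2/3}$ boundary edges [27, §5].
* The number of minimal sets of $k$ edges separating $o$ from infinity is at most $K_0^k$, for a constant $K_0$. Easo, Severo and Tassion [13] prove this for every uniformly transient graph, that is, whenever $\inf_x\deg(x)\,\mathbb P_x(\text{no return to }x)>0$.

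For a finite connected set $A\ni o$, let $\Pi(A)$ be the set of edges joining $A$ to infinite components of its complement. This is a minimal cutset between $o$ and infinity. It is the boundary of a finite set containing $A$, so $|\Pi(A)|\ge c|A|^{2/3}$.

Choose a ball $O$ around $o$ so large that $|\Pi(A)|\ge k_0$ whenever $A\supset O$, where $rk_0/4>\kappa$. Let $Z$ be the infimum of those $s\ge0$ for which every such $\Pi(A)$ has at least half of its edges with $\tau_e\le s$. By Lemma 7, for $s$ larger than a constant,

$$\mathbb P(Z>s)\le\sum_{k\ge k_0}(2K_0)^ke^{-rsk/2}\le e^{-rk_0s/4}.$$

Hence $\mathbb Ee^{\kappa Z}\le C$. Call an edge *good* if $\tau_e\le Z$.

We now use a level-set argument in the spirit of Thomassen [26]. Take $n$ so large that $O\subset\Lambda_n$. Let $\varphi$ vanish outside $\Lambda_n$ and have energy at most $1$ in the network. Replacing it by $|\varphi|$, we may assume $\varphi\ge0$. A discarded outgoing edge has the same increment of $\varphi$ as the kept edge at the same vertex, and a gap at least as large. Therefore

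$$\sum_{xz\text{ good}}(\varphi_x-\varphi_z)^2\le\Delta e^{\kappa Z}. \tag{12}$$

For $0\le s<\min_O\varphi$, let $A(s)$ be the component of $\{\varphi>s\}$ containing $O$. These sets are finite and nested. Let $I_\ell$ be the set of $s$ with $2^\ell\le|A(s)|<2^{\ell+1}$.

For $s\in I_\ell$, at least $c2^{2\ell/3}$ good edges join $A(s)$ to a vertex where $\varphi\le s$. By nesting, at most $\Delta2^{\ell+1}$ edges occur in this way as $s$ ranges over $I_\ell$. Integrate over $s\in I_\ell$, and apply the Cauchy–Schwarz inequality and (12):

$$c2^{2\ell/3}|I_\ell|\le C2^{\ell/2}e^{\kappa Z/2}.$$

Summing $|I_\ell|$ over $\ell$ gives $\min_O\varphi\le Ce^{\kappa Z/2}$. Following a path inside $O$ gives $\varphi_o\le\min_O\varphi+(\sum_{e\subset O}1/c_e)^{1/2}$. Thus

$$R_n\le Ce^{\kappa Z}+2\sum_{e\subset O}w_e^{-1}(1+\tau_e^2)^{3/2}.$$

The last sum has bounded mean by Lemma 7. ∎

*Proof of Proposition 3.* By (7) and Lemmas 8 and 9, $\operatorname{Var}Y_o\le C$. Let $s=\mathbb EY_o$. Join $o$ by a path to a representative of each orbit, and use $\mathbb E\tau_e\le C$ along it. This gives

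$$\mathbb E|Y_x-s|\le C\quad(x\in V_0),\qquad\mathbb E|Y_x+s|\le C\quad(x\in V_1).$$

Whatever the sign of $s$, we have $\mathbb EY_x^+\le C$ on one of the two sides. By (6), $\mathbb EQ_x^\varepsilon\le C$ on that side. The second claim of Lemma 6 transfers the bound to the other side. ∎

### 3.5 Proof of Theorem 1

*1 implies 3.* This is Lemma 2 together with Proposition 2.

*3 implies 2.* If $G$ is non-bipartite, apply Lemma 1(i) with $\varepsilon=0$ to the law given by Lemma 3. If $G$ is bipartite and transient, apply it to the law generated by $P_\varepsilon$. Proposition 3 then gives $\langle\mathbb EQ_x(t)\rangle\le(2+\varepsilon t)C$ for every $\varepsilon\in(0,1]$. Let $\varepsilon\to0$.

*2 implies 1.* The time-averaged laws from the empty state are tight and invariant under the original group $\Gamma$. Any limit point is an invariant stationary law. ∎

### 3.6 Characteristics at equilibrium

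The product form survives in the critical bipartite case, as a Gibbs measure.

**Theorem 2.** *Let $G$ be bipartite and transient, and let $\mu\in\mathrm{Pool}(G)$. There is a random field $Y$ with the following properties.*

*(i) On every finite set $\Lambda$, given the values outside, its density is proportional to*
$$\prod_{x\in\Lambda}e^{\mu_xy_x}\prod_{xz\in\mathcal E}\mathbf 1\{y_x+y_z\le0\}.$$

*(ii) At each $x$ with $Y_x>0$, place one item of age $Y_x$ and, independently, items whose ages form a rate $\mu_x$ Poisson process on $(0,Y_x)$. The resulting state is stationary for FCFM without reneging, and $\sup_x\mathbb Ee^{cQ_x}<\infty$.*

*Proof.* By Proposition 3, the second alternative of Lemma 5 holds for small $\varepsilon$, with $s_\varepsilon$ bounded. Borell's lemma then bounds $\mathbb Ee^{c|Y_x|}$ uniformly in $x$ and in small $\varepsilon$. Let $Y$ be a weak limit point of $P_\varepsilon$ as $\varepsilon\to0$.

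The functions $e^{-U_x(y)}$ converge to $e^{\mu_xy}$ and are bounded by it. For fixed outside values,
$$\sum_{x\in\Lambda}\mu_xy_x=\text{const}-\sum_{e\cap\Lambda\ne\emptyset}\lambda_e\tau_e.$$
These gaps determine $y_\Lambda$, because $G$ is infinite and connected. So the weight in (i) is integrable, and the conditional laws converge, locally uniformly in the outside values. This proves (i).

The generated states converge as in Proposition 1, and the limit is stationary by Section 2.3. The exponential moment of $Q_x$ follows from that of $Y_x$. ∎

## 4 Delayed matching on the square lattice

The instability on $\mathbb Z^2$ is not due to a lack of capacity. The construction below combines a dyadic scheme, as in [3], with the virtual queues of [24]. The policy is not local, and it may leave compatible items waiting.

**Proposition 4.** *On $\mathbb Z^2$ with unit rates, there is a non-anticipating policy for which $\sup_{x,t}\mathbb EQ_x(t)<\infty$, starting from the empty state.*

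*Proof.* Let $\sigma_x=\pm1$ be the parity of $x$, and let $\mathcal N_x(t)$ count the arrivals at $x$. Each dyadic square of side $2^k$, $k\ge1$, carries three Haar functions $\chi$, equal to $\pm1$ on its quarters and to $0$ outside. A flow along rows or columns gives edge weights $\theta^\chi$, supported in the square, with $|\theta_e^\chi|\le2^k$ and $\sigma_x\sum_{e\ni x}\theta^\chi_e=\chi(x)$.

Given controls with $|u_\chi|\le\eta2^{-5k/4}$, set

$$J_e(t)=\frac t4+\sum_\chi\theta_e^\chi\int_0^tu_\chi,\qquad X_x=\sigma_x\Big(\mathcal N_x-\sum_{e\ni x}J_e\Big).$$

For a small constant $\eta$, every $J_e$ is nondecreasing. By orthogonality, the coefficient $\xi_\chi=\sum_x\chi(x)X_x$ is a centred compound Poisson process of variance $4^kt$, minus $4^k\int_0^tu_\chi$.

Put $d=\eta2^{3k/4}$. On $[n,n+1)$, let $4^ku_\chi$ be the projection of $\xi_\chi(n)$ onto $[-d,d]$. The positive and negative parts of $\xi_\chi(n)-4^ku_\chi(n)$ are each dominated by a Lindley recursion with drift $-d$ and variance $4^k$. By Kingman's bound, each has mean at most $4^k/(2d)$. Hence $\mathbb E|\xi_\chi(t)|\le C2^{5k/4}$ for all $t$.

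For fixed $t$, the averages of $X$ over growing dyadic squares tend to $0$ in $L^1$. The Haar expansion therefore gives
$$\mathbb E|X_x(t)|\le C\sum_k4^{-k}2^{5k/4}\le C.$$

Whenever $J_e$ reaches a new positive integer, reserve the first unreserved item, present or future, at each endpoint of $e$. Match these two items as soon as both have arrived. At most $|X_x|+4$ items at $x$ are unreserved. At most $\sum_{z\in N(x)}|X_z|$ are waiting for a reserved partner. So $\mathbb EQ_x(t)\le C$. ∎
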